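\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Nar}{\mathrm{Nar}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Noncrossing partitions, fermions, and a differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $FDR_n$ be the coinvariant ring of the symmetric group $\symm_n$ acting
diagonally on two lists of $n$ anticommuting variables. Jesse Kim and Rhoades
proved that the top degree of $FDR_n$ has a basis indexed by noncrossing set
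partitions, on which $\symm_n$ acts by skein relations. We give a short,
self-contained proof of their theorem. The new ingredient is a differential on
the exterior algebra which annihilates the fermion attached to every set
partition. Four commutation relations then show that no linear independence is
lost in the quotient. The proof uses no representation theory of $\symm_n$, and
it also describes the span of these fermions by two linear equations.
\end{abstract}

\maketitle

\section{Introduction}

The Narayana numbers are the dimensions of two families of $\symm_n$-modules,
one built from diagrams and the other from anticommuting variables. We begin
with the diagrams.

Two disjoint subsets of $[n] := \{1,\dots,n\}$ \emph{cross} if there are
$a<b<c<e$ with $a,c$ in one subset and $b,e$ in the other. A set partition is
\emph{noncrossing} if no two of its blocks cross. Write $\Pi(n,k)$ for the set
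of partitions of $[n]$ into $k$ blocks and $\NC(n,k)$ for the noncrossing ones.
By a classical result of Kreweras \cite{Kreweras},
\begin{equation}\label{narayana}
|\NC(n,k)| = \Nar(n,k) := \frac1n\binom nk\binom n{k-1}.
\end{equation}

Relabeling a partition $\pi$ by $w\in\symm_n$ gives a partition $w(\pi)$ which
may have new crossings. Rhoades \cite{Rhoades} found rules for resolving them;
we use the signs of \cite{KR}. Let $\pi\in\NC(n,k)$ and $s_i := (i,i+1)$. If
$s_i(\pi)$ has a crossing, then $\pi$ has two blocks $A\sqcup\{i\}$ and
$B\sqcup\{i+1\}$ with $A,B$ nonempty. Let $\pi[S,T]$ be the result of replacing
these two blocks by $S$ and $T$, with the convention that $\pi[S,T] := 0$ when
$S$ or $T$ is a singleton. The \emph{skein rule} sets
$s_i\cdot\pi := -s_i(\pi)$ if $s_i(\pi)$ is noncrossing, and otherwise
\begin{equation}\label{skein}
s_i\cdot\pi := \pi + \pi[A\cup B,\{i,i+1\}]
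 - \pi[A,B\cup\{i,i+1\}] - \pi[A\cup\{i,i+1\},B].
\end{equation}
It is not evident that these operators on $\CC[\NC(n,k)]$ satisfy the Coxeter
relations, and we will not assume that they do.

For the second family, let
$E_n := \wedge\{\theta_1,\dots,\theta_n,\xi_1,\dots,\xi_n\}$ be the exterior
algebra over $\CC$ on $2n$ generators. Its elements are called \emph{fermions}.
It is bigraded by $\theta$-degree and $\xi$-degree, and $\symm_n$ acts on it by
permuting subscripts. Let $I_n$ be the ideal generated by the invariants with
zero constant term. The quotient $FDR_n := E_n/I_n$ is the \emph{fermionic
diagonal coinvariant ring} of Jongwon Kim and Rhoades \cite{JKR}.

Jesse Kim and Rhoades attached fermions $F_\pi$ and $f_\pi$ to each set
partition $\pi$ (Definition~\ref{fermions} below) and used them to identify the
two families.

\begin{theorem}[{\cite[Thm.~4.4, Thm.~7.2, Cor.~7.3]{KR}}]\label{main}
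Let $1\le k\le n$. The skein rule defines an action of $\symm_n$ on
$\CC[\NC(n,k)]$, and $\pi\mapsto f_\pi+I_n$ is an isomorphism of
$\symm_n$-modules
\[
\CC[\NC(n,k)] \xrightarrow{\ \sim\ } (FDR_n)_{n-k,k-1}.
\]
In particular, the $f_\pi$ for noncrossing $\pi$ descend to a basis of the
Catalan-dimensional module $\bigoplus_{k=1}^n (FDR_n)_{n-k,k-1}$.
\end{theorem}

The hard part is linear independence modulo $I_n$. The proof in \cite{KR} first
rewrites $F_\pi$ as an antisymmetrization. It then uses Young symmetrizers,
dominance order and a tableau count to show that the singleton-free $F_\pi$
span the irreducible module $S^{(k,k,1^{n-2k})}$. Two inductions handle the
singletons, and an analysis of monomials gives an orthogonality statement from
which the theorem follows.

We replace these steps with a leading monomial argument and a calculation with
the operator
\begin{equation}\label{d}
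d := \sum_{i=1}^n \xi_i\,\theta_i\,\frac{\partial}{\partial\theta_i}.
\end{equation}
This operator kills every $F_\pi$. As a result, explicit operators take
$(\theta_1+\cdots+\theta_n)f_\pi$ back to $f_\pi$, and $f_\pi$ back to $F_\pi$,
up to scalars depending only on $n$ and $k$. The only outside result we use is
the count \eqref{narayana}.

Several ingredients come from earlier work. The fermions, and the idea of
multiplying by $\theta_1+\cdots+\theta_n$ before taking inner products, are
from \cite{KR}. Patrias, Pechenik and Striker \cite[Lem.~3.13]{PPS} proved
linear independence in a polynomial model of the singleton-free skein module by
reading block minima and maxima from a leading monomial.
Proposition~\ref{independent} is their argument applied to fermions. Kim
\cite{KimEmbed} derived the skein relations from the Ptolemy relation, and
Lemma~\ref{difference} recasts that calculation and the one in \cite{KR} as a
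finite difference. Lemmas~\ref{generators} and~\ref{dimension} are known
\cite{JKR,OZ} and are reproved for completeness. Kim \cite{KimBasis} also used
leading terms and orthogonality to build a different basis of $FDR_n$, adapted
to the subgroup $\symm_{n-1}$. As far as we know, the use of $d$ in this
problem is new.

Section~\ref{background} collects the commutation relations.
Section~\ref{sec-fermions} defines the fermions and gives two equations which
they satisfy. The skein relations are proved in Section~\ref{sec-skein} and
linear independence in $E_n$ in Section~\ref{sec-basis}.
Section~\ref{sec-quotient} passes to $FDR_n$ and finishes the proof, and
Section~\ref{conclusion} poses a problem.

\section{Background}\label{background}

Give $E_n$ the Hermitian inner product in which the monomials are orthonormal.
We identify a fermion $g$ with the operator of left multiplication by $g$, and
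write $g^*$ for its adjoint. Thus $\theta_i^*=\partial/\partial\theta_i$ and
$\xi_i^*=\partial/\partial\xi_i$ are the usual contractions, written
$\theta_i\odot(-)$ and $\xi_i\odot(-)$ in \cite{KR}. The operators
$\theta_i,\xi_i,\theta_i^*,\xi_i^*$ for $i\in[n]$ square to zero and
anticommute with one another, except that
\[
\theta_i\theta_i^*+\theta_i^*\theta_i = \xi_i\xi_i^*+\xi_i^*\xi_i = 1.
\]
The operator $\theta_i\theta_i^*$ fixes the monomials containing $\theta_i$ and
kills the others, and likewise for $\xi_i\xi_i^*$. Put
\[
\theta := \sum_i\theta_i,\qquad \xi := \sum_i\xi_i,\qquad
\delta := \sum_i\theta_i\xi_i,
\]
so that $\xi^*=\sum_i\xi_i^*$ and $\delta^*=\sum_i\xi_i^*\theta_i^*$. In this
notation $d=\sum_i\xi_i\theta_i\theta_i^*$.

\begin{lemma}\label{relations}
On the component of $E_n$ of bidegree $(a,b)$ we have
\begin{align}
d\,\xi^*+\xi^*d &= a, \label{R1}\\
d\,\theta+\theta\, d &= -\delta, \label{R2}\\
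\delta^*\theta-\theta\,\delta^* &= \xi^*, \label{R3}\\
\delta^*\delta-\delta\,\delta^* &= n-a-b. \label{R4}
\end{align}
\end{lemma}

\begin{proof}
Summands with different subscripts anticommute in \eqref{R1} and \eqref{R2},
and commute in \eqref{R3} and \eqref{R4}, so they contribute nothing. The
summands with common subscript $i$ contribute, respectively,
\begin{align*}
(\xi_i\xi_i^*+\xi_i^*\xi_i)\,\theta_i\theta_i^* &= \theta_i\theta_i^*,\\
\xi_i\theta_i\,(\theta_i^*\theta_i+\theta_i\theta_i^*) &= -\theta_i\xi_i,\\
\xi_i^*\,(\theta_i^*\theta_i+\theta_i\theta_i^*) &= \xi_i^*,\\
(1-\theta_i\theta_i^*)(1-\xi_i\xi_i^*)-\theta_i\theta_i^*\,\xi_i\xi_i^*
 &= 1-\theta_i\theta_i^*-\xi_i\xi_i^*.
\end{align*}
Now sum over $i$.
\end{proof}

These identities are of familiar types. Equation~\eqref{R4} is the
$\mathfrak{sl}_2$ relation of Lefschetz theory. The operator $d$ is the
Chevalley--Eilenberg differential of a sum of $n$ copies of the nonabelian
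two-dimensional Lie algebra, and \eqref{R1} is a case of Cartan's homotopy
formula. We will not need either interpretation.

\section{Fermions attached to set partitions}\label{sec-fermions}

For $B\subseteq[n]$ with $|B|\ge2$, let $P(B)$ be the set of ordered pairs of
distinct elements of $B$. For a singleton, let $P(\{i\}) := \{(i,i)\}$. The
\emph{block operators} of \cite{KR} are
\[
\rho_B := \sum_{(i,j)\in P(B)}\xi_i\theta_j^*.
\]
They commute with each other, because the $\xi_i$ and $\theta_j^*$ all
anticommute.

\begin{defn}[{\cite[Def.~3.2]{KR}}]\label{fermions}
For $\pi=\{B_1/\cdots/B_k\}\in\Pi(n,k)$, set
\[
F_\pi := \rho_{B_1}\cdots\rho_{B_k}(\theta_1\cdots\theta_n)
\qquad\text{and}\qquad f_\pi := \xi^*F_\pi .
\]
We define $F_v$ and $f_v$ for $v\in\CC[\Pi(n,k)]$ by linearity.
\end{defn}

The bidegrees of $F_\pi$ and $f_\pi$ are $(n-k,k)$ and $(n-k,k-1)$. For
example, if $n=2$ and $\pi$ has one block, then
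$F_\pi=\theta_1\xi_1-\theta_2\xi_2$ and $f_\pi=\theta_2-\theta_1$. Since
$w\rho_Bw^{-1}=\rho_{w(B)}$ and $\theta_1\cdots\theta_n$ is alternating, we have
\begin{equation}\label{equivariance}
w\cdot F_\pi=\sign(w)\,F_{w(\pi)}\qquad(w\in\symm_n).
\end{equation}
Multiplying out the block operators gives
\begin{equation}\label{expansion}
F_\pi=\sum_{(i_1,j_1)\in P(B_1)}\cdots\sum_{(i_k,j_k)\in P(B_k)}
\xi_{i_1}\theta_{j_1}^*\cdots\xi_{i_k}\theta_{j_k}^*(\theta_1\cdots\theta_n).
\end{equation}
Each term is, up to sign, the monomial obtained from $\theta_1\cdots\theta_n$
by deleting $\theta_{j_1},\dots,\theta_{j_k}$ and inserting
$\xi_{i_1},\dots,\xi_{i_k}$.

\begin{proposition}\label{equations}
For every $\pi\in\Pi(n,k)$, the fermion $F_\pi$ lies in the space
\[
W(n,k) := \{F\in(E_n)_{n-k,k} \,:\, dF=0 \text{ and } \delta^*F=0\}.
\]
\end{proposition}

\begin{proof}
The operator $d$ multiplies a monomial on the left by the sum of those $\xi_l$
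for which $\theta_l$ occurs in it. So $dF_\pi$ is the sum of the terms
\[
\xi_l\,\xi_{i_1}\theta_{j_1}^*\cdots\xi_{i_k}\theta_{j_k}^*
(\theta_1\cdots\theta_n)
\]
with $(i_r,j_r)$ as in \eqref{expansion} and $l\notin\{j_1,\dots,j_k\}$. Terms
with $l\in\{i_1,\dots,i_k\}$ vanish. In any other term, if $B_r$ is the block
containing $l$, then $l,i_r,j_r$ are three distinct elements of $B_r$.
Exchanging $l$ and $i_r$ cancels these terms in pairs, so $dF_\pi=0$.

Next, $\delta^*$ commutes with $\theta_j^*$, and
$\delta^*\xi_i-\xi_i\delta^*=-\theta_i^*$. Hence
\[
\delta^*\rho_B-\rho_B\delta^*=-\sum_{(i,j)\in P(B)}\theta_i^*\theta_j^*=0,
\]
since $P(B)$ is stable under $(i,j)\mapsto(j,i)$. As $\delta^*$ kills
$\theta_1\cdots\theta_n$, it kills $F_\pi$.
\end{proof}

\section{Fermions and the skein rule}\label{sec-skein}

We first check that the skein rule makes sense. Let $\pi$ be noncrossing. If
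$i$ and $i+1$ share a block, or if one of them is a singleton, then $s_i(\pi)$
is noncrossing. Otherwise $\pi$ has blocks $A\sqcup\{i\}$ and $B\sqcup\{i+1\}$
as in \eqref{skein}. Draw $[n]$ on a circle. Any third block cuts the circle
into arcs, and our two blocks lie in the same arc because they contain the
neighbors $i$ and $i+1$. So their union crosses no other block. In cyclic order
this union reads $A,i,i+1,B$, and each term of \eqref{skein} splits it into two
cyclic intervals. These terms are therefore noncrossing.

For $S\subseteq[n]$, put $\psi_S := \rho_S$ if $|S|\ge2$ and $\psi_S := 0$
otherwise, as in \cite{KR}. The skein relations express the vanishing of a
fourth difference.

\begin{lemma}\label{difference}
Let $C_1,\dots,C_4\subseteq[n]$ be disjoint, and write
$C_J := \bigcup_{r\in J}C_r$. Then
\[
\sum_{J\subseteq[4]}(-1)^{|J|}\,\psi_{C_J}\,\psi_{C_{[4]\setminus J}}=0.
\]
\end{lemma}

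\begin{proof}
For $x\in\CC^n$, let $u(x) := \sum_a x_a\xi_a$ and
$v(x) := \sum_a x_a\theta_a^*$, and put
\[
\psi(x) := u(x)v(x)-\sum_a x_a\,\xi_a\theta_a^*.
\]
If $\one_S$ is the indicator vector of $S$, then $\psi(\one_S)=\psi_S$. Take
$x=\sum_r t_r\one_{C_r}$ and $y=\sum_r(1-t_r)\one_{C_r}$. The product
$\psi(x)\psi(y)$ is a polynomial in $t_1,\dots,t_4$ of degree at most $4$, with
operator coefficients. Its part of degree $4$ is
$(u(x)v(x))^2=-u(x)^2v(x)^2=0$. So each of its monomials omits some $t_r$, and
its alternating sum over $t\in\{0,1\}^4$ is zero.
\end{proof}

\begin{proposition}\label{skein-holds}
For $\pi\in\NC(n,k)$ and $1\le i<n$, we have $s_i\cdot F_\pi=F_{s_i\cdot\pi}$
and $s_i\cdot f_\pi=f_{s_i\cdot\pi}$.
\end{proposition}

\begin{proof}
By \eqref{equivariance} we have $s_i\cdot F_\pi=-F_{s_i(\pi)}$, which settles
the first claim when $s_i(\pi)$ is noncrossing. Otherwise apply
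Lemma~\ref{difference} to $A,B,\{i\},\{i+1\}$. Complementary sets $J$ give
equal terms, and $\psi_\varnothing=\psi_{\{i\}}=\psi_{\{i+1\}}=0$. What remains
is
\begin{multline*}
-\psi_{A\cup\{i+1\}}\psi_{B\cup\{i\}}
=\psi_{A\cup\{i\}}\psi_{B\cup\{i+1\}}+\psi_{A\cup B}\psi_{\{i,i+1\}}\\
-\psi_A\psi_{B\cup\{i,i+1\}}-\psi_{A\cup\{i,i+1\}}\psi_B.
\end{multline*}
Multiply by the operators of the other blocks of $\pi$ and apply the result to
$\theta_1\cdots\theta_n$. The left side becomes $-F_{s_i(\pi)}$. The right side
becomes $F_{s_i\cdot\pi}$, since $\psi$ vanishes on singletons. The second
claim follows because $\xi^*$ commutes with $\symm_n$.
\end{proof}

\section{Noncrossing fermions in $E_n$}\label{sec-basis}

Call the sum of the subscripts in a monomial its \emph{weight}. The following
proof adapts \cite[Lem.~3.13]{PPS}.

\begin{proposition}\label{independent}
The fermions $F_\pi$ for $\pi\in\NC(n,k)$ are linearly independent.
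\end{proposition}

\begin{proof}
A term of \eqref{expansion} has weight $\binom{n+1}2-\sum_r(j_r-i_r)$. So there
is a unique term of least weight, given by $i_r=\min B_r$ and $j_r=\max B_r$
for all $r$. Its monomial $m_\pi$ records the set of block minima and the set
of block maxima of $\pi$.

These two sets determine a noncrossing partition. Indeed, let $B$ be the block
with the largest minimum $a$. Every other block has an element smaller than
$a$, and hence none between $a$ and $\max B$. Thus $B$ is the interval from $a$
to the first block maximum which is at least $a$. Delete $B$ and repeat.

The monomials $m_\pi$ for $\pi\in\NC(n,k)$ are therefore distinct. Given
scalars $c_\pi$, not all zero, choose $\mu$ with $c_\mu\ne0$ and $m_\mu$ of
least weight. The coefficient of $m_\mu$ in $\sum_\pi c_\pi F_\pi$ is then
$\pm c_\mu\neq0$.
\end{proof}

\section{Passing to fermionic diagonal coinvariants}\label{sec-quotient}

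We start with two known facts about $FDR_n$.

\begin{lemma}[\cite{JKR,OZ}]\label{generators}
We have $I_n=\theta E_n+\xi E_n+\delta E_n$.
\end{lemma}

\begin{proof}
The right side is a two-sided ideal contained in $I_n$. It is enough to show
that it contains the symmetrization of each nonconstant monomial. Up to sign,
such a monomial is
$\prod_{s\in S}\theta_s\prod_{t\in T}\xi_t\prod_{u\in U}\theta_u\xi_u$ with
$S,T,U$ disjoint. If $|S|\ge2$ or $|T|\ge2$, a transposition negates it and its
symmetrization is zero. Otherwise its symmetrization is a scalar multiple of
$\delta^{|U|}$, $\theta\delta^{|U|}$, $\xi\delta^{|U|}$ or
$(\theta\xi-\delta)\delta^{|U|}$, according as $(|S|,|T|)$ is $(0,0)$, $(1,0)$,
$(0,1)$ or $(1,1)$. In the first case $|U|\ge1$.
\end{proof}

\begin{lemma}[\cite{JKR}]\label{dimension}
For $1\le k\le n$ we have $\dim\,(FDR_n)_{n-k,k-1}=\Nar(n,k)$.
\end{lemma}

\begin{proof}
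Choose a real orthogonal matrix with last row $(1,\dots,1)/\sqrt n$, and use it
to change both lists of variables. This preserves the formula for $\delta$, and
the last variables of the new lists are $\theta/\sqrt n$ and $\xi/\sqrt n$. By
Lemma~\ref{generators}, we get $FDR_n\cong E_{n-1}/\delta E_{n-1}$ as bigraded
algebras, where now $\delta=\sum_{i<n}\theta_i\xi_i$. For $g\in E_{n-1}$ of
bidegree $(n-k-1,k-2)$, Equation~\eqref{R4} in $E_{n-1}$ gives
$\|\delta g\|^2=\|\delta^*g\|^2+2\|g\|^2$. Multiplication by $\delta$ is thus
injective in this bidegree, and the dimension in question is
\[
\binom{n-1}{n-k}\binom{n-1}{k-1}-\binom{n-1}{n-k-1}\binom{n-1}{k-2}
=\Nar(n,k).\qedhere
\]
\end{proof}

The next result is the main step. Its proof makes no reference to set
partitions.

\begin{proposition}\label{key}
Let $1\le k\le n$ and $F\in W(n,k)$. If $\xi^*F\in I_n$, then $F=0$.
\end{proposition}

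\begin{proof}
Put $f := \xi^*F$. Then $\xi^*f=0$ and $\delta^*f=\xi^*\delta^*F=0$. Using
\eqref{R3}, we find
\[
\xi^*(\theta f)=-\theta\,\xi^*f=0
\qquad\text{and}\qquad
\delta^*(\theta f)=\theta\,\delta^*f+\xi^*f=0.
\]
So $\theta f$ is orthogonal to $\xi E_n+\delta E_n$. It also belongs to this
space, by Lemma~\ref{generators} and $\theta^2=0$. Hence $\theta f=0$.

We now recover $f$ and $F$ from $\theta f$. Since $dF=0$, Equation~\eqref{R1}
gives
\begin{equation}\label{recover-F}
df=(n-k)F.
\end{equation}
By \eqref{R2}, then, $d(\theta f)=-\delta f-(n-k)\,\theta F$. As $\delta^*$
kills both $f$ and $F$, and $f$ has total degree $n-1$, Equations~\eqref{R4}
and \eqref{R3} give $\delta^*\delta f=f$ and $\delta^*\theta F=f$. Therefore
\begin{equation}\label{recover-f}
\delta^*d\,(\theta f)=-(n-k+1)f.
\end{equation}
Thus $f=0$. If $k<n$, then $F=0$ by \eqref{recover-F}. If $k=n$, then $F$ is a
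multiple of $\xi_1\cdots\xi_n$, which $\xi^*$ does not kill, so again $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{equations}, the map $\pi\mapsto f_\pi+I_n$ factors as
\begin{equation}\label{chain}
\CC[\NC(n,k)]\xrightarrow{\ \pi\,\mapsto\,F_\pi\ }W(n,k)
\xrightarrow{\ \xi^*\ }(FDR_n)_{n-k,k-1}.
\end{equation}
The two arrows are injective by Propositions~\ref{independent} and~\ref{key}.
The outer spaces have the same dimension by \eqref{narayana} and
Lemma~\ref{dimension}, so both arrows are bijective. By
Proposition~\ref{skein-holds}, the composite carries the skein operator $s_i$
to the action of $s_i$ on $FDR_n$. The skein operators therefore define an
action of $\symm_n$, and the composite is an isomorphism of $\symm_n$-modules.
\end{proof}

We also recover the crossing resolution of \cite[Sec.~6]{KR}, along with
equations for the span of the $F_\pi$.

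\begin{corollary}\label{resolution}
The fermions $F_\pi$ for $\pi\in\NC(n,k)$ form a basis of $W(n,k)$. Hence for
each $\pi\in\Pi(n,k)$ there is a unique $p(\pi)\in\CC[\NC(n,k)]$ with
$F_\pi=F_{p(\pi)}$. It satisfies $p(w(\pi))=\sign(w)\,w\cdot p(\pi)$ for
$w\in\symm_n$, and it is an integer combination of noncrossing partitions with
as many singletons as $\pi$.
\end{corollary}

\begin{proof}
The first arrow in \eqref{chain} is bijective, and $F_\pi\in W(n,k)$ for every
$\pi \in \Pi(n,k)$. The formula for $p(w(\pi))$ follows from
\eqref{equivariance} and Proposition~\ref{skein-holds}. Finally, $\pi=w(\mu)$
for some $w$ and some noncrossing $\mu$, so $p(\pi)=\sign(w)\,w\cdot\mu$. The
skein rule has integer coefficients and preserves the number of singletons.
\end{proof}

\section{Conclusion}\label{conclusion}

The argument of \cite{KR} yields the decomposition of the skein module into
irreducibles along the way. Ours neither uses nor reproves that decomposition.
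It shows instead that the span of the $F_\pi$ is cut out by the equations
$dF=\delta^*F=0$.

Kim and Rhoades ask for skein actions of other reflection groups
\cite[Prob.~8.2]{KR}. For a reflection representation $V$, the element $\delta$
has a natural analog in $\wedge(V\oplus V^*)$. The operator $d$, however,
depends on the basis of $\CC^n$ which $\symm_n$ permutes.

\begin{problem}
Find an analog of $d$ for other reflection groups, and a diagram basis for the
corresponding space $\ker d\cap\ker\delta^*$ in middle degree.
\end{problem}

\end{document}
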